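\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ls}{\lesssim}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title[Null form estimates by Kirchhoff's method]{Null form estimates by
Kirchhoff's method for convex obstacles and metrics of bounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the null form estimates of Smith and Sogge,
for the Dirichlet-wave equation outside a convex obstacle and for metrics of
bounded curvature, and of the resulting local existence theorem in $H^2$.
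The proof rests on the divergence theorem, applied on a direct and a reflected
light cone, and on conservation of energy flux. It needs no frequency
decomposition, Strichartz estimate or diffractive parametrix.
\end{abstract}

\maketitle

\section{Introduction}

We give here a short proof of the null form estimate
\[
\|Q(du,dv)\|_{H^1_{t,x}}\le C\,
\bigl(\|u_0\|_{H^2}+\|u_1\|_{H^1}\bigr)\bigl(\|v_0\|_{H^2}+\|v_1\|_{H^1}\bigr)
\tag{1.1}
\]
in three space dimensions. The functions $u$ and $v$ solve $\Box u=\Box v=0$,
where $\Box=\partial_t^2-\Delta_g$, with Cauchy data $(u_0,u_1)$ and
$(v_0,v_1)$. With $\partial_0=\partial_t$, the letter $Q$ stands for any of
\[
Q_0(du,dv)=u_tv_t-g^{ij}\partial_iu\,\partial_jv\,,\qquad
Q_{\alpha\beta}(du,dv)=\partial_\alpha u\,\partial_\beta v
-\partial_\beta u\,\partial_\alpha v\,.
\]

Klainerman and Machedon \cite{KM} proved (1.1) for the flat metric, and Sogge
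\cite{So} proved it locally for smooth metrics. Smith and Sogge \cite{SS}
extended it to the Dirichlet problem with a strictly geodesically concave
boundary, and to metrics of bounded curvature. They represent the solutions by
the Melrose--Taylor parametrix in the first case and by a parametrix of Smith
in the second. They then prove a bilinear estimate for Fourier integral
operators with $(1/2,1/2)$ symbols, using Strichartz estimates, several
decompositions of phase space, and the Cotlar--Stein argument. Tataru \cite{Ta}
later treated rough coefficients in the absence of a boundary. For the flat
metric there are physical space proofs in \cite{KRT} and \cite{WZ}, written
with a loss of $\varepsilon$ derivatives and of a Besov index respectively.
For the obstacle problem we know of no proof other than that of \cite{SS}.

We treat the two cases of \cite{SS} together. Let $g$ be a Riemannian metric on
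$\R^3$, Euclidean outside a bounded set, and let $\Omega'\subset\Omega$ be open
subsets of $\R^3$. We assume one of the following.
\begin{itemize}
\item[(A)] The metric is smooth, $\partial\Omega$ is smooth and compact, and
$\partial\Omega$ is strictly geodesically concave at each point of
$\overline{\Omega'}\cap\partial\Omega$. That is, its second fundamental form
$\II$, as the boundary of $K=\R^3\setminus\Omega$, is positive definite there.
\item[(B)] $\Omega'=\Omega=\R^3$, the metric is Lipschitz with second
derivatives in $L^3$, and its Riemann curvature tensor is bounded.
\end{itemize}
Let $H^k_D=H^k(\Omega)\cap H^1_0(\Omega)$ and $I=[0,T]$. For the solution of
$\Box u=F$ on $I\times\Omega$ with Dirichlet condition and data in
$H^1_D\times L^2$, respectively $H^2_D\times H^1_D$, put
\begin{align*}
\|u\|_{X^1}&=\|u_0\|_{H^1}+\|u_1\|_{L^2}+\|F\|_{L^1_tL^2_x}\,,\\
\|u\|_{X^2}&=\|u_0\|_{H^2}+\|u_1\|_{H^1}+\|F(0)\|_{L^2}
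+\sum_{|\alpha|\le1}\|\partial_{t,x}^\alpha F\|_{L^1_tL^2_x}\,.
\end{align*}

\begin{theorem}
Assume (A) or (B). Then, with $C$ uniform for bounded $T$,
\begin{align}
\|Q(du,dv)\|_{L^2(I\times\Omega')}&\le C\,\|u\|_{X^1}\|v\|_{X^2}\,,\tag{1.2}\\
\|Q(du,dv)\|_{H^1(I\times\Omega')}&\le C\,\|u\|_{X^2}\|v\|_{X^2}\,.\tag{1.3}
\end{align}
\end{theorem}

For fixed $T$ the term $\|F(0)\|_{L^2}$ is dominated by the sum which follows
it, so Theorem 1.1 contains \cite[Theorem 4.2]{SS}. The local statements of
\cite{SS}, namely Theorem 4.1 there and (1.1) for bounded curvature, follow by
finite speed of propagation after $\Omega$ and $g$ are altered outside a ball.
For the second of these, recall that in harmonic coordinates a metric of
bounded curvature has second derivatives in BMO. Second derivatives enter
$R_{ijkl}$ linearly with constant coefficients, so patching such a metric to
the Euclidean one with a smooth cutoff gives a metric satisfying (B).

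Theorem 1.1 comes from a pointwise bound. Kirchhoff's formula, adapted to a
curved metric in the manner of Sobolev \cite{Sob} and of Klainerman and
Rodnianski \cite{KR2}, expresses $dv(t,x)$ as an integral over the backward
light cone of $(t,x)$. The only second derivative of $v$ in this integral which
the energy flux does not control is $v_{tt}$, and it comes multiplied by a null
covector. Applying $Q(du,\,\cdot\,)$ to that covector produces a derivative of
$u$ tangent to a forward cone, which Fubini's theorem turns into a flux of $u$.
The idea of representing only one factor and leaving the other to the flux is
due to Klainerman and Rodnianski \cite{KR1}, who used plane waves; see also
\cite{KRS}.

We add two observations. The first is that the crude amplitude $1/r$ suffices,
so that no transport equation is solved and the curvature is never
differentiated. The second is that this remains true, right up to the grazing
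rays, for the reflected phase of geometrical optics (for which see, e.g.,
\cite{Ik}). The direct and reflected waves cancel in the shadow. What is left
of diffraction is one surface integral, which a multiplier of
Rellich--Morawetz type controls. The argument bypasses the estimate for general
$(1/2,1/2)$ operators through which \cite{SS} proceeds, and does not reprove it.

As in \cite{SS}, the estimates apply to systems for $u=(u^1,\dots,u^N)$ of the
form
\[
\Box u=\F(u)\,,\qquad (u,u_t)|_{t=0}=(u_0,u_1)\,,\qquad u|_{\partial\Omega}=0\,,
\tag{1.4}
\]
where $\F^i(u)=\sum_{j,k}a^i_{jk}(t,x)\,\Gamma^i_{jk}(u)\,B^i_{jk}(du^j,du^k)$.
The $B^i_{jk}$ are null forms, $a^i_{jk}\in C^\infty(\R\times\overline\Omega)$,
and $\Gamma^i_{jk}\in C^\infty(\mathbb C^N)$. In the next theorem, which is
\cite[Theorem 1.1]{SS}, the boundary need not be compact, and $g$ is any smooth
metric comparable to the Euclidean one.

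\begin{theorem}
Let $\partial\Omega$ be smooth and strictly geodesically concave, and let
$(u_0,u_1)\in H^2_D\times H^1_D$ have compact support. For some $T>0$, the
problem (1.4) has exactly one solution $u\in H^2(I\times\Omega)$ such that all
the null forms $Q(du^j,du^k)$ belong to $H^1(I\times\Omega)$.
\end{theorem}

Section 2 reduces Theorem 1.1 to the pointwise bound. Section 3 proves that
bound away from the boundary, which settles case (B), and Section 4 adds the
reflected wave. Theorem 1.2 is proved in Section 5. Beyond basic linear theory
we use only the inequalities of Sobolev, Hardy, Agmon and Gaffney, and standard
facts about geodesics.

\section{Reduction to a Pointwise Bound}

We may take all functions to be real. Gradients, divergences and lengths refer
to $g$, which we use to identify vectors with covectors, and
$|d\phi|^2=\phi_t^2+|\nabla\phi|^2$. A \emph{free wave} is a solution of
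$\Box\phi=0$ which vanishes on $\partial\Omega$.

\begin{proposition}
The estimate (1.2) holds when $u$ and $v$ are free waves.
\end{proposition}

We postpone the proof, and first deduce the general case.

\begin{proof}[Proof of Theorem 1.1]
Let $\Box u=F$ and $\Box v=G$. Duhamel's formula writes $du$ as a superposition
of differentials of free waves, and so removes the restriction $F=0$ in (1.2).
In case (B) the same applies to $v$. In case (A) the function $G$ need not
vanish on the boundary, and we adapt a device from \cite[\S4]{SS}. Put
$w=(1-\Delta)^{-1}G$, with Dirichlet condition. Then
\[
\partial_t(v-w)=v_t-w_t\,,\qquad \partial_tv_t=\Delta(v-w)+w\,.
\]
This is the wave equation for the pair $(v-w,v_t)$, with data in
$H^2_D\times H^1_D$ and forcing term $(-w_t,w)\in L^1(I;H^2_D\times H^1_D)$,
both bounded by $\|v\|_{X^2}$. Hence $dv-d_xw$ is a superposition of
differentials of free waves, to which Proposition 2.1 applies. The remaining
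term is handled by $\|du\|_{L^\infty L^2}\ls\|u\|_{X^1}$ and Agmon's inequality,
\[
\|\nabla w\|_{L^2L^\infty}^2\ls\|w\|_{L^\infty H^2}\|w\|_{L^1H^3}
\ls\|G\|_{L^\infty L^2}\|G\|_{L^1H^1}\ls\|v\|_{X^2}^2\,.
\]
This proves (1.2). The same representation shows that $(v,v_t)$ is continuous
in $t$ with values in $H^2\times H^1$, and that
\[
\|v\|_{L^\infty H^2}+\|dv\|_{L^\infty H^1}\ls\|v\|_{X^2}\,.\tag{2.1}
\]

We turn to (1.3). A derivative falling on a coefficient of $Q$ gives
$O(|du||dv|)$, which is controlled by (2.1). By symmetry it remains to estimate
$Q(d\,\partial u,dv)$. If $Z$ is $\partial_t$, or a smooth spatial vector field
tangent to $\partial\Omega$ and constant near infinity, then $Zu$ satisfies the
Dirichlet condition and $\|Zu\|_{X^1}\ls\|u\|_{X^2}$. (In case (B) the commutator
$[\Box,Z]u$ contains $\partial^2g\,\partial u\in L^3\cdot L^6$.) So (1.2) applies
to $Q(dZu,dv)$.

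Only the normal derivative is left. In boundary normal coordinates we have
$Q_0(\xi,\eta)=m^{ab}\xi_a\eta_b-\xi_3\eta_3$, where $a,b,c$ range over $0,1,2$.
Write $Q^\alpha=Q(d\,\partial_\alpha u,dv)$ and
$f=m^{ab}\partial_a\partial_bu-\partial_3^2u=F+O(|du|)$. The symmetry of the
Hessian of $u$ gives
\[
Q^3_{ab}=Q^a_{3b}-Q^b_{3a}\,,\qquad
Q^3_0=m^{ab}Q^a_{3b}+f\,\partial_3v\,,\qquad
Q^3_{3c}=Q^c_0+m^{ab}Q^a_{bc}-f\,\partial_cv\,.
\]
Finally $F\,dv\in L^2$, because $dv\in L^\infty L^6$ and
$\|F\|^2_{L^2L^3}\le\|F\|_{L^\infty L^2}\|F\|_{L^1L^6}$.
\end{proof}

In proving Proposition 2.1 we assume that $g$ is smooth; case (B) will follow
by approximation. By density we may take $u$ and $v$ to be smooth up to the
boundary, with all derivatives in $L^2_x$. We normalize $\|v\|_{X^2}=1$.

\begin{lemma}
If $\phi$ is a smooth free wave and $\varphi$ is a bounded Lipschitz function
on $\Omega$, then
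\[
\int_\Omega\bigl|\nabla\{\phi(\varphi(x),x)\}\bigr|^2
+(1-|\nabla\varphi|^2)\,\phi_t(\varphi(x),x)^2\,dx
=\int_\Omega|d\phi(0,x)|^2\,dx\,.
\]
\end{lemma}

\begin{proof}
The integrand on the left is $|d\phi|^2+2\phi_t\nabla\phi\cdot\nabla\varphi$.
Integrate the identity $\partial_t|d\phi|^2=2\dv(\phi_t\nabla\phi)$ over the
region between $t=0$ and $t=\varphi(x)$, using $\phi_t=0$ on $\partial\Omega$.
\end{proof}

Let $\rho(x,y)$ be a Lipschitz function from $\Omega\times\Omega$ to $[0,1]$
whose gradient in each variable has length at most $1$. Given
$(t,x)\in I\times\Omega$, define the following functions of $y$:
\[
[\phi]=\phi(t-\rho(x,y),y)\,,\qquad p=[v_t]\,,\qquad
\omega=-\nabla_x\rho\,,\qquad \theta=|\nabla u(t,x)-u_t(t,x)\,\omega|\,.
\]
Uniformly in $(t,x)$ we have
\[
\|\nabla p\|_{L^2}+\|[dv]\|_{L^2}+\|[v]\|_{L^\infty}\ls1\,.\tag{2.2}
\]
The first bound is Lemma 2.2 for $v_t$. The second follows from
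$dv\in H^1_tL^2_y$, and the third from $H^2\subset L^\infty$.

For fixed $y$ and $t'=t-\rho$, the number $\theta$ is the length of the gradient
of $x\mapsto u(t'+\rho(x,y),x)$. Changing variables from $t$ to $t'$, and
integrating first in $x$ by Lemma 2.2, we find that for any function $h$
\[
\int_{I\times\Omega}\|\theta\,[h]\|^2_{L^2_y}\,dx\,dt\le
\|du(0)\|_{L^2}^2\,\|h\|^2_{L^2([-1,T]\times\Omega)}\,.\tag{2.3}
\]
Proposition 2.1 is therefore a consequence of the pointwise bound
\[
|Q(du,dv)(t,x)|\ls|du(t,x)|+\sum_\rho\|\theta\,[h]\|_{L^2_y}\,,
\qquad (t,x)\in I\times\Omega'\,,\tag{2.4}
\]
where $\rho$ runs over at most two functions of the above kind, and $h$ is a
fixed function with $\|h\|_{L^2([-1,T]\times\Omega)}\ls1$. From now on $(t,x)$
is fixed, and by homogeneity $|du(t,x)|=1$.

\section{Null Form Estimates away from the Boundary}

Let $S^2$ be the unit sphere of $T_x\R^3$, and for $\omega\in S^2$ put
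\[
\ell(\omega)=Q\bigl(du(t,x),dt+\omega\bigr)=\ell_0+\ell_1(\omega)\,,
\]
where $\ell_0$ is constant and $\ell_1$ is linear. Both are bounded. Since
$Q(dt+\omega,dt+\omega)=0$, we may subtract $u_t\,(dt+\omega)$ from $du$, and so
\[
|\ell(\omega)|\ls|\nabla u-u_t\,\omega|=\theta\,.\tag{3.1}
\]
This is the only use made of the null condition in proving (2.4).

Fix a small $\delta>0$, and $\chi\in C_0^\infty((-\delta,\delta))$ equal to $1$
near $0$. For $j=0,1$ and $s>0$ let
\[
A_j(s,y)=\chi(s)\Bigl(\frac{v_t(t-s,y)}{s}+j\,\frac{v(t-s,y)}{s^2}\Bigr)\,.
\]
The wave equation for $v$ gives
\[
H_j:=\Delta A_j-\partial_s^2A_j-\frac2s\,\partial_sA_j+\frac{j(j+1)}{s^2}A_j
=\frac{2\chi'}{s}\,v_{tt}+O(|v|+|v_t|)\,.\tag{3.2}
\]
For functions of $(s,y)$, brackets mean evaluation at $s=\rho(x,y)$.

Suppose that on some open set of $y$ we have $0<\rho<\delta$, the functions
$\rho$ and $\omega$ are smooth, $N=\nabla\rho$ and $\omega$ are unit vectors,
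and $\omega$ is constant along the integral curves of $N$. Let
$B:N^\perp\to T_\omega S^2$ be the differential of $\omega$. Suppose also that,
after these two planes are identified by a suitable isometry,
\[
\det B>0\,,\qquad |B|\ls\rho^{-1}\,,\qquad
|B-\rho^{-1}|+|\Delta\rho-2\rho^{-1}|\ls\E\,,\tag{3.3}
\]
for some function $\E\ge\rho$. We associate to $\rho$ the vector fields
\[
Y=(\det B)\,B^{-1}\nabla_\omega\ell\,,\qquad
W=\sum_{j=0,1}\ell_j(\omega)\bigl([\nabla A_j]-[\partial_sA_j]\,N\bigr)-[A_1]\,Y\,.
\]

\begin{lemma}
Under these hypotheses $|Y|\ls\rho^{-1}$, and
\[
|\dv W|\ls\frac{\E}{\rho}\Bigl(\theta\,|[v_{tt}]|+|\nabla p|
+\frac{|[dv]|}{\rho}+\frac{|[v]|}{\rho^2}\Bigr)\,.
\]
\end{lemma}

\begin{proof}
For a $2\times2$ matrix, $(\det B)B^{-1}=\tr B-B$. Also
$\nabla\ell=B^T\nabla_\omega\ell$. Thus (3.3) gives $|Y|\ls\rho^{-1}$ and
\[
|\nabla\ell-Y|+\rho\,|\det B-\rho^{-2}|\ls\E\,.\tag{3.4}
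\]
In the coordinates $(\omega,\rho)$ the volume element is
$(\det B)^{-1}d\omega\,d\rho$, so that
$\dv Y=(\det B)\,\Delta_\omega\ell=-2(\det B)\,\ell_1$. For any function
$A(s,y)$, the chain rule and $|N|=1$ give
\[
\dv\bigl([\nabla A]-[\partial_sA]N\bigr)
=[\Delta A-\partial_s^2A]-[\partial_sA]\,\Delta\rho\,.
\]
Since $\nabla\ell_0=0$ and $\nabla\ell_1=\nabla\ell$ is orthogonal to $N$, we obtain
\[
\dv W=(\nabla\ell-Y)\cdot\nabla[A_1]+2\ell_1(\det B-\rho^{-2})[A_1]
+\sum_j\ell_j\Bigl([H_j]-(\Delta\rho-2\rho^{-1})[\partial_sA_j]\Bigr)\,.
\]
The first two terms are bounded by (3.4), as
$[A_1]=\chi(\rho)(\rho^{-1}p+\rho^{-2}[v])$. For the sum we use (3.2) and
$\partial_sA_j=-\chi s^{-1}v_{tt}+O(s^{-2}|v_t|+s^{-3}|v|)$. The coefficient of
$v_{tt}$ does not depend on $j$, so $v_{tt}$ appears multiplied by
$\ell_0+\ell_1=\ell$, and (3.1) applies.
\end{proof}

Let $r(x,y)$ be the geodesic distance in $(\R^3,g)$, truncated at $1$, and take
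$\delta$ much smaller than the injectivity radius. Identify the planes normal to
the geodesic from $x$ to $y$ by parallel transport. On these planes the Jacobi
equation gives
\[
\nabla_y^2r=r^{-1}\bigl(1+O(r^2)\bigr)\,,\qquad
-\nabla_y\nabla_xr=r^{-1}\bigl(1+O(r^2)\bigr)\,,\tag{3.5}
\]
with constants depending only on a bound for the curvature. Thus $\rho=r$
satisfies (3.3) with $\E=r$, and $\omega$ is the initial direction of the
geodesic. Let $W$ be the corresponding field. Near $x$ we have $r^{-1}\in L^2$
and $r^{-2}\in L^1$, so Lemma 3.1 and (2.2) imply
\[
\int_\Omega|\dv W|\,dy\ls1+\|\theta\,[v_{tt}]\|_{L^2}\,.\tag{3.6}
\]

\begin{lemma}
$\displaystyle\lim_{\varepsilon\to0}\int_{r=\varepsilon}W\cdot N\,dS
=4\pi\,Q(du,dv)(t,x)$.
\end{lemma}

\begin{proof}
Note that $Y\cdot N=0$. Taylor's formula at $(t,x)$ shows that, on
$r=\varepsilon$,
\[
\varepsilon^2\,W\cdot N=\ell_0\,v_t
+\ell_1(\omega)\bigl(3\,\omega\cdot\nabla v+2\varepsilon^{-1}v\bigr)+O(\varepsilon)\,,
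\]
where $v$ and its derivatives are evaluated at $(t,x)$. Now use
$dS=\varepsilon^2(1+O(\varepsilon^2))\,d\omega$, $\int\omega_i\,d\omega=0$, and
$\int\omega_i\omega_k\,d\omega=\frac{4\pi}3\delta_{ik}$. The limit is
$4\pi\bigl(\ell_0v_t+\ell_1(\nabla v)\bigr)$.
\end{proof}

If $x$ is at distance at least $\delta$ from $\partial\Omega$, then Lemma 3.2,
the divergence theorem and (3.6) prove (2.4), with $\rho=r$ and $h=v_{tt}$.

\begin{proof}[Proof of Proposition 2.1 in case (B)]
Mollify the coefficients of $g$. The resulting metrics $g_\varepsilon$ are
uniformly Lipschitz and uniformly positive. Since $R_{ijkl}$ is a constant
coefficient combination of second derivatives of $g$ plus $O(|\partial g|^2)$,
their curvatures are uniformly bounded. Their unit speed geodesics have bounded
coordinate acceleration, so there are no short geodesic loops. The injectivity
radius at a point is at least the smaller of the conjugate radius and half the
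length of the shortest loop (Klingenberg's lemma, \cite[Chapter 5]{CE}). It is
therefore bounded below, and the preceding argument applies to $g_\varepsilon$
with uniform constants.

For fixed data in $H^2\times H^1$, the solutions for $g_\varepsilon$ are bounded
in $H^2(I\times\R^3)$. By compactness and uniqueness they converge in
$H^1_{\rm loc}$ to the solutions for $g$. Fatou's lemma gives (1.2) for such
data, and density extends it to $(u_0,u_1)\in H^1\times L^2$.
\end{proof}

\section{Null Form Estimates near a Geodesically Concave Boundary}

We now assume (A). Let $z$ denote distance to $\partial\Omega$, and suppose that
$z_0=z(x)<\delta$. All constants will be independent of $z_0$.

We use geodesic normal coordinates $y=(y',y_3)$ centered at $x$, in which the
nearest boundary point is $\zeta_0=(0,0,-z_0)$. Then $r=|y|$, and the rays from
$x$ are straight. Only the ball $|y|<10\delta$ will matter. There the Christoffel
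symbols are $O(\delta)$, so that
\[
K=\{y_3\le-z_0-f(y')\}\,,\qquad f(0)=0\,,\quad\nabla f(0)=0\,,\quad
\nabla^2f\approx1\,.
\]
We extend $f$ to $\R^2$ with the same bounds. Let $U$ be the \emph{lit region},
consisting of those $y$ for which the segment from $x$ to $y$ misses $K$.

Consider a boundary point $\zeta$, with $\zeta'=\sigma\alpha$ and $|\alpha|=1$.
Let $a=|\zeta|$, and let $\vartheta$ be the angle at which the ray from $x$ meets
$\partial\Omega$ there. Pairing $-\zeta$ with the conormal $d(y_3+f)$ shows that
$a\sin\vartheta\approx z_0+f-\sigma\partial_\sigma f$. The $\sigma$-derivative of
the right side is $-\sigma\partial_\sigma^2f\approx-\sigma$. Hence the lit part
of the boundary is given by $\sigma<\sigma_*(\alpha)$, where
$\sigma_*\approx z_0^{1/2}$, and on it
\[
a\sin\vartheta\approx\sigma_*^2-\sigma^2\,,\qquad a\ge\sigma\,.\tag{4.1}
\]
The rest of $\partial U$ is the surface $S$ formed by the tangent rays beyond
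their points of contact. Its tangent planes are tangent planes of $\partial K$,
so $\partial U$ is a graph over $y'$ with slope $O(\delta)$ in our ball. Let
$\Sigma$ be the \emph{shadow}, that is, the part of $\Omega$ below $S$ with
$|y'|<\delta$. There $z_0\ls|y'|^2$, and so
\[
|y_3|+z\ls r^2\,,\qquad r\approx|y'|\qquad\text{on }\Sigma\,.\tag{4.2}
\]

Our second phase is the reflected distance, again truncated at $1$,
\[
\tilde r(x,y)=\min_{\zeta\in K}\ \bigl(r(x,\zeta)+r(\zeta,y)\bigr)\,.
\]
It is $1$-Lipschitz in each variable. In our ball it exceeds $r$ on $U$, and
equals $r$ off $U$. We put a tilde on the objects associated with it.

\begin{lemma}
On $\tilde U=U\cap\{\tilde r<\delta\}$ the function $\rho=\tilde r$ satisfies the
hypotheses of Lemma 3.1, with
\[
\int_{\tilde U}(\E/\tilde r)^2\,dy\ls1\,.
\]
\end{lemma}

\begin{proof}
Let $y\in\tilde U$ and $\Phi(\zeta)=r(x,\zeta)+r(\zeta,y)$. At a minimizer
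$\zeta\in K$ we have $\nabla\Phi\ne0$, since the segment from $x$ to $y$ misses
$K$. So $\zeta\in\partial K$, and $\nabla\Phi$ is a normal pointing into $K$.
This is the law of reflection, and $|\nabla\Phi|=2\sin\vartheta>0$. Conversely, a
point obeying this law is the unique minimizer. Indeed $\Phi$ is convex along
geodesics in our ball, and a geodesic from $\zeta$ to another point of $K$ starts
strictly into $K$. Thus each $y\in\tilde U$ lies on just one reflected ray, along
which $\zeta$ is constant.

Put $b=r(\zeta,y)$, $s=a+b=\tilde r$, and $\tau=ab/s$. Identify the planes normal
to the broken ray by parallel transport and by mirror reflection at $\zeta$. The
orthogonal projection $\pi$ of $T_\zeta\partial K$ onto this plane has singular
values $1$ and $\sin\vartheta$. By (3.5), the Hessian of $\Phi|_{\partial K}$ at
$\zeta$ equals $\pi^TM\pi$, where
\[
M=\tau^{-1}+\K+O(s)\,,\qquad\K=2\sin\vartheta\;(\pi^T)^{-1}\,\II\;\pi^{-1}\,.
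\]
The matrix $\K$ is positive, $\det\K=4\det\II\ls1$, and its norm $k$ satisfies
$k\ls1/\sin\vartheta$. In particular $M>0$, so $\zeta$ and $\tilde r$ depend
smoothly on $(x,y)$. The first variation formula shows that $\tilde\omega$ and
$\tilde N$ are the initial and final directions of the broken ray.

Differentiating the critical point equation for $\zeta$, and using (3.5), we get
\begin{align*}
\tilde B&=(ab)^{-1}\,(1+O(a^2))\,M^{-1}\,(1+O(b^2))\,,\\
\nabla_y^2\tilde r&=b^{-1}+O(b)-b^{-2}\,(1+O(b^2))\,M^{-1}\,(1+O(b^2))\,.
\end{align*}
Since $M^{-1}=\tau(1+\tau\K)^{-1}+O(s\tau^2)$, it follows that
\[
\tilde B-\frac1s=-\frac\tau s\,\K(1+\tau\K)^{-1}+O(s)\,,\qquad
\nabla_y^2\tilde r-\frac1s=\frac{a^2}{s^2}\,\K(1+\tau\K)^{-1}+O(s)\,.
\]
The smaller eigenvalue of $\K$ is bounded, so the product formula for $\tilde B$
also gives $\det\tilde B\approx s^{-2}(1+\tau k)^{-1}$. As $\tau\le a\le s$, we
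conclude that (3.3) holds with
\[
\E=s+\frac as\cdot\frac{k}{1+\tau k}\,.
\]

The term $s$ contributes $O(1)$ to the integral. For the other term we use
$dy\approx s^2(1+\tau k)\,db\,d\omega$. Along a single ray,
\[
\int\frac{a^2k^2}{s^2(1+\tau k)}\,db
\le(ak)^{3/2}\int_0^\infty\frac{db}{b^{1/2}(a+b)^{3/2}}=2\,a^{1/2}k^{3/2}\,,
\]
because $1+\tau k\ge(\tau k)^{1/2}$. The solid angle is
$d\omega\approx a^{-2}\sin\vartheta\;\sigma\,d\sigma\,d\alpha$. Hence by (4.1)
\[
\int a^{1/2}k^{3/2}\,d\omega\ls
\iint\frac{\sigma\,d\sigma\,d\alpha}{a\,(a\sin\vartheta)^{1/2}}\ls
\iint_{\sigma<\sigma_*}\frac{d\sigma\,d\alpha}{(\sigma_*^2-\sigma^2)^{1/2}}
=\pi^2\,.\qedhere
\]
\end{proof}

We need two further energy estimates, neither of which uses concavity.

\begin{lemma}
For $\rho=r$ and for $\rho=\tilde r$ we have $\|[dv]\|_{H^1(\Omega)}\ls1$.
\end{lemma}

\begin{proof}
By (2.2) it suffices to consider the $1$-form $q=[d_yv]=d_y[v]+p\,d_y\rho$. It
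satisfies
\[
d_yq=d_yp\wedge d_y\rho\,,\qquad
\dv q=(1-|\nabla\rho|^2)\,[v_{tt}]-\nabla p\cdot\nabla\rho\,,
\]
and both are bounded in $L^2$ by Lemma 2.2 for $v_t$. The tangential part of $q$
vanishes on $\partial\Omega$. For such forms Gaffney's inequality
\cite[Chapter 5, \S9]{Tay} states that
$\|q\|_{H^1}\ls\|d_yq\|_{L^2}+\|\dv q\|_{L^2}+\|q\|_{L^2}$.
\end{proof}

\begin{lemma}
The function $h=|dv_t|+\mathbf 1_{\{z<\delta\}}\,z^{-1/4}|\partial_zv_t|$ satisfies
$\|h\|_{L^2([-1,T]\times\Omega)}\ls1$.
\end{lemma}

\begin{proof}
Let $w=\kappa v_t$, where the cutoff $\kappa$ is supported in a chart of boundary
normal coordinates and is independent of $z$ for $z<\delta$. Then $w=0$ at $z=0$,
and
\[
w_{tt}=w_{zz}+\partial_a(g^{ab}\partial_bw)+O(|dv_t|+|v_t|)\,,
\]
where $a,b$ are tangential indices. Multiply by $Lw$, where
$L=z^{1/2}\partial_z+\frac14z^{-1/2}$, and integrate with respect to coordinate
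measure. The operator $L$ is skew-symmetric, and $\|Lw\|_{L^2}\ls\|w_z\|_{L^2}$ by
Hardy's inequality. So $w_{tt}$ contributes only terms at the initial and final
times, and the tangential part contributes
$\frac12\int z^{1/2}\,\partial_zg^{ab}\,\partial_aw\,\partial_bw$. These and the
error term are bounded by the energy of $v_t$. What remains is
\[
-\int w_{zz}\,Lw=\int\tfrac12\,z^{-1/2}w_z^2-\tfrac3{32}\,z^{-5/2}w^2\,.
\]
By Hardy's inequality $\int z^{-5/2}w^2\le\frac{16}9\int z^{-1/2}w_z^2$, this is at
least $\frac13\int z^{-1/2}w_z^2$.
\end{proof}

\begin{proof}[Proof of Proposition 2.1 in case (A)]
We prove (2.4) with $\rho=r,\tilde r$ and the function $h$ of Lemma 4.3, by
applying the divergence theorem to $W-\tilde W$ on $U$. Because of the cutoff
$\chi$, the field $\tilde W$ extends smoothly by zero from $\tilde U$ to $U$.

Let $y\in\tilde U$ tend to a point $y_*\in\partial U$. Then $\tilde r-r\to0$. The
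minimizers $\zeta$ accumulate on the segment from $x$ to $y_*$, and therefore
$\tilde\omega-\omega\to0$. If $y_*\in\partial\Omega$, then $A_j$ and
$\partial_sA_j$ vanish at $y_*$, and so $W-\tilde W\to0$. Otherwise $y_*\in S$ and
$\tilde N-N\to0$ as well. In that case only the terms containing $Y$ and
$\tilde Y$ fail to cancel, and $\limsup|W-\tilde W|\ls r^{-1}|[A_1]|$.

Now integrate over the region above the graph $\partial U$ raised by
$\varepsilon$, with the ball $r\le\varepsilon$ removed, and let $\varepsilon\to0$.
The field $\tilde W$ is smooth at $x$, so Lemma 3.2 yields
\[
|Q(du,dv)(t,x)|\ls\int_U|\dv W|+\int_U|\dv\tilde W|+\int_Sr^{-1}|[A_1]|\,dS\,.
\tag{4.3}
\]
The first term is bounded by (3.6).

For the second term we take $\rho=\tilde r$. Let $R$ be the Euclidean distance to
$\zeta_0$ in the original coordinates. Then $R\ls r+z_0\le2\tilde r$. The function
$[v]$, extended by zero, is Lipschitz and vanishes at $\zeta_0$. Two applications
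of Hardy's inequality, and Lemma 4.2, give
\[
\|R^{-2}[v]\|_{L^2}\ls\|R^{-1}[dv]\|_{L^2}\ls\|[dv]\|_{H^1}\ls1\,.
\]
By Lemmas 3.1 and 4.1 and the Schwarz inequality, the second term is thus
$\ls1+\|\tilde\theta\,[v_{tt}]\|_{L^2}$.

For the third term we take $\rho=r$. Both $p$ and $[v]$ vanish on
$\partial\Omega$. Integrating along vertical segments across the shadow, we obtain
\[
\int_Sr^{-1}|[A_1]|\,dS\ls
\int_\Sigma r^{-3}|[dv]|\,dy+\int_\Sigma r^{-2}|\partial_3p|\,dy\,.
\]
By (4.2), the directions $\omega=y/r$ of points in $\Sigma\cap\{r=s\}$ lie within
$O(s)$ of the equator. This slice therefore has area $O(s^3)$. In particular
$r^{-3}\in L^{6/5}(\Sigma)$, and the first integral is bounded since
$[dv]\in L^6$ by Lemma 4.2.

We split the last integral according to the size of $\theta$. Because
$|du(t,x)|=1$, the set of $\omega\in S^2$ with $\theta\le\varepsilon$ has diameter
$O(\varepsilon)$. So the part of $\Sigma$ on which $\theta\le r^{1/4}$ has slices
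of area $O(s^{3+1/4})$. On that part $r^{-2}$ belongs to $L^2$, and (2.2) bounds
the integral.

It remains to treat the part where $\theta>r^{1/4}$. The vector fields
$\partial_3$ and $\partial_z$ agree at $\zeta_0$, so on $\Sigma$ they differ by
$O(r)$. Also $\partial_3r=y_3/r=O(r)$ there. Using $z\ls r^2$, we get
\[
|\partial_3p|\ls|[\partial_zv_t]|+r\,|[dv_t]|\ls r^{1/2}[h]\,.
\]
Hence $r^{-2}|\partial_3p|\ls r^{-7/4}\,\theta\,[h]$ on this part. Since
$r^{-7/4}\in L^2(\Sigma)$, its contribution is $\ls\|\theta\,[h]\|_{L^2}$. This
proves (2.4).
\end{proof}

\section{Local Existence}

We prove Theorem 1.2. Existence follows the iteration of \cite{KM}. Fix $R$ so
large that the data are supported in $|x|<R/4$. Alter $\Omega$ and $g$ in $|x|>3R$
so that (A) holds with $\Omega'=\Omega\cap\{|x|<2R\}$. Cut off the coefficients
$a^i_{jk}$ to $|x|<2R$, leaving them unchanged for $|x|\le R$.

Let $u$ and $\bar u$ have $X^2$ norms at most $C_0$. By (2.1) they are bounded
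functions, and $du\in L^\infty L^6$. By (1.3) their null forms lie in
$H^1\subset L^2L^3$ on $I\times\Omega'$. Hence $\|\F(u)\|_{H^1}\le C_1$, where $C_1$
depends on $C_0$ but not on $T\le1$. For $w=u-\bar u$ we have, summing over null
forms and components,
\[
|\F(u)-\F(\bar u)|\ls\sum|Q(dw,du)|+|Q(d\bar u,dw)|+|w|\,|Q(d\bar u,d\bar u)|\,.
\tag{5.1}
\]
By (1.2), the right side has $L^2(I\times\Omega')$ norm $\ls\|w\|_{X^1}$.

Let $u_F$ solve $\Box u_F=F$ with the given data. Let $F_0\in L^2(\Omega)$ be the
value of $\F(u)$ at $t=0$, which the data determine. The set
\[
\mathcal B=\bigl\{F:\ \|F\|_{H^1(I\times\Omega)}\le C_1\,,\ \
\|F(0)\|_{L^2}\le\|F_0\|_{L^2}\bigr\}
\]
is closed in $L^2(I\times\Omega)$. For $F,G\in\mathcal B$,
\[
\|u_F\|_{X^2}\le\|u_0\|_{H^2}+\|u_1\|_{H^1}+\|F_0\|_{L^2}+CT^{1/2}C_1\,,\qquad
\|u_F-u_G\|_{X^1}\le T^{1/2}\|F-G\|_{L^2}\,.
\]
Choose $C_0$ larger than the sum of the first three terms, and then $T$ small. The
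map $F\mapsto\F(u_F)$ takes $\mathcal B$ to itself, and is a contraction in $L^2$.
Its iterates starting from $0$ are supported in the domain of influence of the
data, which lies in $|x|<R/2$ for small $T$. The fixed point therefore gives a
solution $\bar u\in X^2$ of the original problem.

For uniqueness, let $u$ be another solution in the stated class. Take $R$
arbitrarily large, and let $D=\{(t,x):x\in\Omega,\ |x|<R-ct\}$, where $c$ exceeds
the speed of propagation. By a continuity argument it is enough to show that, if
the Cauchy data of $u$ and $\bar u$ agree on one time slice of $D$, then
$u=\bar u$ in $D$ for a short time afterwards. We may take the slice to be $t=0$.

We first show that $u$ agrees in $D$ with an element of $X^2$. Let
$M=\|\bar u\|_{L^\infty}$. Define $\F_M$ by cutting off the $\Gamma^i_{jk}$ smoothly
outside $|u|\le M+2$. Then $\F_M(u)\in H^1$, since $du$ and the null forms of $u$
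belong to $H^1\subset L^4$ in space-time. Let $u_*\in X^2$ solve
$\Box u_*=\F_M(u)$ with the data of $\bar u$. For a short time $|u_*|\le M+1$. Then
$w=u-u_*$ has zero data in $D$, and $\Box w$ vanishes in $D$ unless $|w|>1$. The
energy $E(t)=\int_{D_t}|dw|^2+|w|^2$ on the slices $D_t$ thus satisfies
\[
E'\ls E+\int_{D_t}|\Box w|\,|w_t|\,|w|^2
\ls\bigl(1+\|\Box w\|_{L^2(D_t)}\|w_t\|_{L^6(D_t)}\bigr)\,E\,.
\]
The coefficient is integrable in $t$ because $w\in H^2$. By Gronwall's inequality,
$u=u_*$ in $D$ for a short time.

Finally, $u_*-\bar u$ agrees in $D$ with the solution $w$ of
$\Box w=\mathbf 1_D\,(\F(u_*)-\F(\bar u))$ with zero data. On a short time interval
$[0,T']$, the inequality (5.1), used in $D$, gives
\[
\|\Box w\|_{L^2}\ls\|w\|_{X^1}\le(T')^{1/2}\,\|\Box w\|_{L^2}\,.
\]
So $w=0$ for small $T'$, and the proof of Theorem 1.2 is complete. \qed

\end{document}
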